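\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\,{\rm d}v_g}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Vol}{{\rm Vol}_g}
\newcommand{\Lip}{{\rm Lip}_c}

\title[Optimal constants in multipolar Hardy inequalities]{Optimal constants in multipolar Hardy inequalities\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the optimality problem for the multipolar Hardy inequality of Faraci, Farkas and Krist\'aly with $m\geq 3$ poles. The constant $(n-2)^2/m^2$ is optimal on every complete $n$-manifold whose volume grows at most like $r^{2n-2}\log r$. This threshold is sharp, and on the hyperbolic space the constant is never optimal. We also study the stronger inequality with the distance potential of Cazacu and Zuazua on Cartan-Hadamard manifolds. For two poles it always holds, with the sharp Euclidean constant. For three or more poles it can fail, and we find its best universal constant asymptotically in the dimension.
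\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 3$, the {\it Hardy inequality}
$$\int_{\R^n}|\nabla u|^2\dd x\geq \frac{(n-2)^2}{4}\int_{\R^n}\frac{u^2}{|x|^2}\dd x,\quad \forall u\in C_0^\infty(\R^n),$$
gives the strongest inverse square singularity that the Dirichlet energy can absorb. Versions with several poles $x_1,\dots,x_m$ were studied by Felli, Marchini and Terracini \cite{FMT} and by Bosi, Dolbeault and Esteban \cite{BDE}, among others. Cazacu and Zuazua \cite{CZ} obtained, with optimal constant,
\begin{equation}\label{CZ}
\int_{\R^n}|\nabla u|^2\dd x\geq\frac{(n-2)^2}{m^2}\sum_{i<j}\int_{\R^n}\frac{|x_i-x_j|^2}{|x-x_i|^2|x-x_j|^2}u^2\dd x,\quad \forall u\in C_0^\infty(\R^n).
\end{equation}
Devyver, Fraas and Pinchover \cite{DFP} showed that the associated operator is critical. A Euclidean $L^p$ theory has recently been developed by Jin, Shen and Tang \cite{JST}.

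Let now $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq 3$, with distance $d_g$ and sectional curvature ${\bf K}$. Let $S=\{x_1,\dots,x_m\}\subset M$ consist of $m\geq2$ distinct poles, and put $d_i=d_g(\cdot,x_i)$ and $d_{ij}=d_g(x_i,x_j)$. The potential in (\ref{CZ}) has two curved analogues,
$$V=\sum_{i<j}\left|\frac{\nabla_g d_i}{d_i}-\frac{\nabla_g d_j}{d_j}\right|^2\qquad{\rm and}\qquad W=\sum_{i<j}\frac{d_{ij}^2}{d_i^2d_j^2}.$$
The unipolar theory on manifolds goes back to Carron \cite{Car}. In the multipolar case, Faraci, Farkas and Krist\'aly \cite[Theorem 1.1]{FFK} proved that
\begin{equation}\label{FFK}
\int_M|\nabla_g u|^2\dv\geq \mu\int_M Vu^2\dv+\frac{n-2}{m}\sum_{i=1}^m\int_M\frac{d_i\Delta_g d_i-(n-1)}{d_i^2}u^2\dv,\quad\forall u\in C_0^\infty(M),
\end{equation}
holds with $\mu=\frac{(n-2)^2}{m^2}$, and that this value is optimal if $m=2$. Their paper leaves two questions open.
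\begin{itemize}
\item[(Q1)] Is $\frac{(n-2)^2}{m^2}$ optimal in (\ref{FFK}) for $m\geq 3$? See \cite[Remark 1.1(b) and \S5(a)]{FFK}.
\item[(Q2)] Does the literal analogue of (\ref{CZ}), namely
\begin{equation}\label{dist}
\int_M|\nabla_g u|^2\dv\geq \frac{(n-2)^2}{m^2}\int_M Wu^2\dv,\quad\forall u\in C_0^\infty(M),
\end{equation}
hold on Cartan-Hadamard manifolds? See \cite[(1.3)]{FFK}.
\end{itemize}
On Cartan-Hadamard manifolds one has $V\leq W$, so (\ref{dist}) is not a direct consequence of (\ref{FFK}). In \cite[Corollary 4.1]{FFK} it is obtained under a bound ${\bf K}\geq k_0$ for a smaller potential, which decays exponentially when $k_0<0$.

Ciulic\u a and Rugin\u a \cite{CR} extended (\ref{FFK}) to the $L^p$ setting, again with sharpness for two poles. Berchio, Ganguly and Grillo \cite{BGG} showed that on Cartan-Hadamard manifolds with ${\bf K}\leq -k^2<0$, sufficiently separated poles can each carry the full unipolar constant. To our knowledge, neither question has been answered.

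We denote by $\mu(M,S)$ the largest $\mu$ for which (\ref{FFK}) holds. Fix $o\in M$, and let $r=d_g(o,\cdot)$, $B_R=\{r<R\}$ and
$$\kappa_n=\frac{(2n-3)(n-2)}{(n-1)^2}.$$
Our first theorem answers (Q1).

\begin{theorem}[\textbf{The optimal constant}]\label{th1}
Let $(M,g)$ be an $n$-dimensional complete Riemannian manifold and let $S\subset M$ be any set of $m$ poles, where $n,m\geq 3$. Then
\begin{equation}\label{range}
\frac{(n-2)^2}{m^2}\leq \mu(M,S)\leq\frac{(n-2)^2}{4(m-1)},
\end{equation}
and the following statements hold.
\begin{itemize}
\item[{\rm (i)}] We have $\mu(M,S)=\frac{(n-2)^2}{m^2}$ whenever
\begin{equation}\label{vol}
\int_1^\infty\frac{R^{2n-3}}{\Vol(B_R)}\dd R=\infty.
\end{equation}
This is the case if ${\rm Ric}\geq-(n-1)\kappa_n r^{-2}g$ outside a compact set.
\item[{\rm (ii)}] If $(M,g)$ is Cartan-Hadamard and ${\bf K}\leq-\kappa r^{-2}$ outside a compact set for some $\kappa>\kappa_n$, then $\mu(M,S)>\frac{(n-2)^2}{m^2}$.
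\item[{\rm (iii)}] If $(M,g)$ is Cartan-Hadamard and $g={\rm d}r^2+h(r)^2g_{\mathbb S^{n-1}}$, then $\mu(M,S)=\frac{(n-2)^2}{m^2}$ if and only if
\begin{equation}\label{model}
\sup_{R>1}\ \int_1^R\frac{h(s)^{n-1}}{s^{2n}}\dd s\int_R^\infty\frac{s^{2n-4}}{h(s)^{n-1}}\dd s=\infty.
\end{equation}
\item[{\rm (iv)}] If $(M,g)$ is Cartan-Hadamard, ${\bf K}\leq-k^2<0$ and $kd_{ij}\geq 6mn$ for all $i\neq j$, then $\mu(M,S)=\frac{(n-2)^2}{4(m-1)}$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
(a) Statement (i) covers all compact manifolds and all manifolds with asymptotically non-negative Ricci curvature. For the latter class, criticality of the associated operator was already noted in \cite[Remark 1.1(b)]{FFK}. By (ii), the constant is not optimal on the hyperbolic space for any set of $m\geq3$ poles, and $\kappa_n$ is the exact curvature threshold.

(b) The volume threshold is sharp on the logarithmic scale. If $h(r)^{n-1}\asymp r^{2n-3}(\log r)^\beta$ at infinity in (iii), then the constant is optimal exactly when $\beta\leq 1$, that is, exactly when (\ref{vol}) holds. Proposition \ref{prop} gives a necessary and sufficient condition on every complete manifold, in terms of capacities.

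(c) Statement (iv) shows that both ends of (\ref{range}) occur. It is a variant of the phenomenon found in \cite{BGG}. Here the whole curvature term of (\ref{FFK}) is retained, with no lower bound on ${\bf K}$.
\end{remark}

We turn to (Q2). We call $S$ {\it flat} if it is contained in the image of a distance-preserving map from a convex subset of a Euclidean space into $M$. Poles on a common geodesic of a Cartan-Hadamard manifold form a flat set. In particular, any two poles do.

\begin{theorem}[\textbf{Hardy inequality with the distance potential}]\label{th2}
Let $(M,g)$ be an $n$-dimensional Cartan-Hadamard manifold, $n\geq3$. Inequality {\rm (\ref{dist})} holds if
\begin{itemize}
\item[{\rm (i)}] $S$ is flat, or
\item[{\rm (ii)}] $S$ is arbitrary and $-2k^2\leq{\bf K}\leq-k^2$ for some $k>0$.
\end{itemize}
In particular, on every Cartan-Hadamard manifold and for any two poles,
\begin{equation}\label{bipolar}
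\int_M|\nabla_g u|^2\dv\geq\frac{(n-2)^2}{4}\int_M\frac{d_{12}^2}{d_1^2d_2^2}u^2\dv,\quad\forall u\in C_0^\infty(M),
\end{equation}
and the constant in {\rm (\ref{bipolar})} is optimal.
\end{theorem}

For more than two poles some hypothesis is needed. Let $C(n,m)$ be the largest constant $C$ such that $\int_M|\nabla_gu|^2\dv\geq C\int_MWu^2\dv$ for all $n$-dimensional Cartan-Hadamard manifolds, all sets of $m$ poles and all $u\in C_0^\infty(M)$.

\begin{theorem}[\textbf{Three or more poles}]\label{th3}
Let $n,m\geq3$. Then
\begin{equation}\label{universal}
\frac{(n-2)^2}{2m(m-1)}\leq C(n,m)\leq\frac{n(n-2)}{2m(m-1)}\left(1+\sqrt{\frac{2}{n+1}}\right)^2.
\end{equation}
Moreover, {\rm (\ref{dist})} fails for some Cartan-Hadamard manifold and some set of $m$ poles if $n\geq12$, and also if $n\geq5$ and $m\geq\frac{4(n-2)}{n-4}$.
\end{theorem}

\begin{remark}\rm
The ratio of the two bounds in (\ref{universal}) tends to $1$ as $n\to\infty$, uniformly in $m$. By Theorems \ref{th2} and \ref{th3}, (Q2) has a positive answer in all dimensions if and only if $m=2$. Some low-dimensional cases remain undecided; see \S\ref{final}.
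\end{remark}

In \S\ref{prelim} we collect the tools we need. Theorem \ref{th1} and a rigidity result are proved in \S\ref{opt}, and Theorems \ref{th2} and \ref{th3} in \S\ref{distance}. Open problems are listed in \S\ref{final}.

\section{Preliminaries}\label{prelim}

Throughout the paper,
$$a=\frac{n-2}{m},\qquad\theta=\frac{n-2}{2},\qquad\phi=\prod_{i=1}^m d_i^{-a},\qquad D_i=d_i\Delta_gd_i-(n-1).$$
We write $\Lip(M)$ for the compactly supported Lipschitz functions. The letters $c,C$ denote positive constants which do not depend on the test functions.

Let $\mathcal K(u)$ be the last term of (\ref{FFK}). Because of the cut locus, $\Delta_gd_i$ must be read as a distribution; otherwise (\ref{FFK}) would fail for $u\equiv1$ on a flat torus. Thus
\begin{equation}\label{K}
\mathcal K(u)=-a\sum_{i=1}^m\int_M\left(\frac{\langle\nabla_gu^2,\nabla_gd_i\rangle}{d_i}+(n-2)\frac{u^2}{d_i^2}\right){\rm d}v_g.
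\end{equation}
By the Hardy inequality in charts, all terms of (\ref{FFK}) and (\ref{dist}) are $H^1$-continuous on functions supported in a fixed compact set. Since points have zero capacity, we may take as test functions either $C_0^\infty(M\setminus S)$ or all compactly supported $H^1$ functions.

The field $X=-\nabla_g\log\phi=a\sum_i\nabla_gd_i/d_i$ satisfies $|X|^2=a(n-2)\sum_id_i^{-2}-a^2V$ a.e. Expanding $|\nabla_gu+uX|^2$ and using (\ref{K}) gives the identity \cite[(3.1)]{FFK}:
\begin{equation}\label{gs}
\int_M|\nabla_gu|^2\dv-a^2\int_MVu^2\dv-\mathcal K(u)=\int_M\phi^2\left|\nabla_g\frac u\phi\right|^2{\rm d}v_g.
\end{equation}
In the same way, every locally Lipschitz vector field $Z$ on $M\setminus S$ yields the standard inequality
\begin{equation}\label{field}
\int_M|\nabla_gu|^2\dv\geq\int_M\left({\rm div}\,Z-|Z|^2\right)u^2\dv,\quad\forall u\in C_0^\infty(M\setminus S).
\end{equation}

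We shall use the following known results.
\begin{itemize}
\item {\it Volume and Laplace comparison} \cite[Chapter 2]{PRS}. Let $G\geq0$ be smooth on $[0,\infty)$ and constant near $0$, and let $f''=Gf$, $f(0)=0$, $f'(0)=1$. If ${\rm Ric}\geq-(n-1)G(r)g$, then $\Vol(B_R)\leq C\int_0^Rf^{n-1}$. If $M$ is Cartan-Hadamard and ${\bf K}\leq-G(r)$, then $\Delta_gr\geq(n-1)f'(r)/f(r)$. In particular, $D_i\geq0$ on Cartan-Hadamard manifolds. If moreover ${\bf K}\leq-k^2<0$, then
\begin{equation}\label{H}
\frac{D_i}{d_i^2}\geq(n-1)H_k(d_i),\qquad H_k(s)=\frac{ks\coth(ks)-1}{s^2}=\sum_{l=1}^\infty\frac{2k^2}{\pi^2l^2+k^2s^2}.
\end{equation}
Note that if $G(s)=p(p-1)s^{-2}$ for large $s$, with $p>1$, then $f(s)=c_1s^p+c_2s^{1-p}$ for large $s$. Here $c_1>0$, because $f(s)\geq s$.

\item {\it Triangle comparison} \cite[Chapter II.1]{BH}. On a Cartan-Hadamard manifold, for every geodesic $\gamma:[0,1]\to M$, $x\in M$ and $s\in[0,1]$,
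\begin{equation}\label{cat}
d_g(x,\gamma(s))^2\leq(1-s)d_g(x,\gamma(0))^2+s\,d_g(x,\gamma(1))^2-s(1-s)d_g(\gamma(0),\gamma(1))^2.
\end{equation}
Furthermore, $\delta_{ij}:=d_{ij}^2-d_i^2-d_j^2+2d_id_j\langle\nabla_gd_i,\nabla_gd_j\rangle\geq0$, and hence
\begin{equation}\label{WV}
W-V=\sum_{i<j}\frac{\delta_{ij}}{d_i^2d_j^2}\geq0.
\end{equation}

\item {\it The distance bound of Zhang and Sra} \cite{ZS}. If $M$ is Cartan-Hadamard and ${\bf K}\geq-b^2$ with $b>0$, then a geodesic triangle with sides $\ell_0,\ell_1,\ell_2$ and angle $\omega$ opposite to $\ell_0$ satisfies $\ell_0^2\leq b\ell_2\coth(b\ell_2)\,\ell_1^2+\ell_2^2-2\ell_1\ell_2\cos\omega$. In our notation,
\begin{equation}\label{ZS}
\delta_{ij}\leq d_i^2d_j^2\,H_b(d_j).
\end{equation}

\item {\it Muckenhoupt's inequality} \cite{Muc}. Let $w_0,w_1>0$ be continuous on $[1,\infty)$, and suppose that $A=\sup_{R>1}\int_1^Rw_0\int_R^\infty w_1^{-1}$ is finite. Then
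\begin{equation}\label{muck}
\int_1^\infty v^2w_0\dd s\leq4A\int_1^\infty(v')^2w_1\dd s
\end{equation}
for every Lipschitz function $v$ vanishing for large $s$.
\end{itemize}

\section{The optimal constant: proof of Theorem \ref{th1}}\label{opt}

In this section $m\geq3$. Then $a<\theta$, so $\phi\in H^1_{\rm loc}(M)$. For compact $E\subset M$, let
$${\rm cap}(E)=\inf\left\{\int_M\phi^2|\nabla_gv|^2\dv:\ v\in\Lip(M),\ v\geq1\ {\rm on}\ E\right\},\qquad\Lambda=\inf_E\frac{{\rm cap}(E)}{\int_EV\phi^2\dv}.$$
Quotients with zero denominator are omitted from all infima. The next result combines (\ref{gs}) with Maz'ya's truncation argument \cite{Maz}.

\begin{proposition}\label{prop}
On every complete manifold,
\begin{equation}\label{lambda}
\lambda:=\mu(M,S)-a^2=\inf_{v\in\Lip(M)}\frac{\int_M\phi^2|\nabla_gv|^2\dv}{\int_MV\phi^2v^2\dv},
\end{equation}
and $\Lambda/16\leq\lambda\leq\Lambda$. Thus $\frac{(n-2)^2}{m^2}$ is optimal in {\rm (\ref{FFK})} if and only if $\Lambda=0$.
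\end{proposition}

\begin{proof}
If $v\in\Lip(M)$, then $\phi v$ is a compactly supported $H^1$ function. If $u\in C_0^\infty(M\setminus S)$, then $u/\phi\in\Lip(M)$. Hence (\ref{gs}) implies (\ref{lambda}), and $\lambda\leq\Lambda$ follows.

Given $v\in\Lip(M)$, let $E_l=\{|v|\geq2^l\}$ for $l\in\mathbb Z$. Testing ${\rm cap}(E_l)$ with $\min\{1,(2^{1-l}|v|-1)_+\}$, we find
$$\Lambda\int_MV\phi^2v^2\dv\leq\sum_l4^{l+1}{\rm cap}(E_l)\leq16\sum_l\int_{E_{l-1}\setminus E_l}\phi^2|\nabla_gv|^2\dv\leq16\int_M\phi^2|\nabla_gv|^2\dv.\qedhere$$
\end{proof}

\begin{lemma}\label{local}
Let $M$ be Cartan-Hadamard, let $S\subset B_R$, and let $\Omega\subset B_R$ be open and non-empty. Then
$$\int_{B_R}V\phi^2v^2\dv\leq C\left(\int_{B_R}\phi^2|\nabla_gv|^2\dv+\int_\Omega v^2\dv\right),\quad\forall v\in\Lip(M).$$
\end{lemma}

\begin{proof}
Since $D_i\geq0$, we have ${\rm div}(d_i^{-2a-1}\nabla_gd_i)\geq2(\theta-a)d_i^{-2a-2}$. Integration by parts and the Cauchy-Schwarz inequality give
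$$(\theta-a)^2\int_Md_i^{-2a-2}w^2\dv\leq\int_Md_i^{-2a}|\nabla_gw|^2\dv,\quad\forall w\in\Lip(M).$$
Apply this to $w=\chi_iv$, where $\chi_i$ is a cut-off function equal to $1$ near $x_i$ and supported in a small ball around $x_i$. Since $V\leq m\sum_id_i^{-2}$ and $\phi\asymp d_i^{-a}$ near $x_i$, we obtain the claim for $\Omega=B_R$. The general case follows from $\inf_{B_R}\phi>0$ and the Poincar\'e inequality $\int_{B_R}v^2\leq C(\int_{B_R}|\nabla_gv|^2+\int_\Omega v^2)$ on the smooth connected domain $B_R$.
\end{proof}

{\it Proof of Theorem \ref{th1}.} The lower bound in (\ref{range}) follows from (\ref{gs}). For the upper bound, take $U\in C_0^\infty(\R^n\setminus\{0\})$ and put $u_\eps=U(\eps^{-1}\exp_{x_1}^{-1}(\cdot))$ for small $\eps>0$. Near $x_1$ we have $V=(m-1+o(1))d_1^{-2}$ and $D_1=O(d_1^2)$. The summands of (\ref{K}) with $i\neq1$ are $O(\eps^{n-1})$, so $\mathcal K(u_\eps)=O(\eps^{n-1})$. Dividing (\ref{FFK}) by $\eps^{n-2}$ and letting $\eps\to0$, we get
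$$\int_{\R^n}|\nabla U|^2\dd x\geq(m-1)\mu(M,S)\int_{\R^n}\frac{U^2}{|x|^2}\dd x.$$
The sharpness of the Euclidean Hardy constant gives $(m-1)\mu(M,S)\leq\theta^2$.

From now on, fix $R_0\geq1$ with $S\subset B_{R_0/2}$. Then
\begin{equation}\label{phi}
\phi^2\geq cr^{4-2n}\ \ {\rm for}\ r\geq1,\qquad\phi^2\leq Cr^{4-2n}\ \ {\rm and}\ \ W\leq Cr^{-4}\ \ {\rm for}\ r\geq R_0.
\end{equation}

(i) We apply the classical volume test for parabolicity (see \cite{Gri}) to the measure $\phi^2{\rm d}v_g$. Let $\rho_l=2^lR_0$ and $b_l=\rho_l^{2n-2}/\Vol(B_{\rho_{l+1}})$. The part of the integral (\ref{vol}) over $[\rho_{l+1},\rho_{l+2}]$ is at most $Cb_l$. Hence $\Sigma_N=b_0+\dots+b_N\to\infty$.

Let $v_N$ be the continuous function of $r$ which equals $1$ on $[0,R_0]$, decreases linearly by $b_l/\Sigma_N$ on $[\rho_l,\rho_{l+1}]$ for $0\leq l\leq N$, and vanishes afterwards. By completeness $v_N\in\Lip(M)$, and by (\ref{phi}),
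$$\int_M\phi^2|\nabla_gv_N|^2\dv\leq C\sum_{l=0}^N\frac{b_l^2}{\Sigma_N^2}\rho_l^{2-2n}\Vol(B_{\rho_{l+1}})=\frac{C}{\Sigma_N}\to0.$$
The denominators in (\ref{lambda}) are at least $\int_{B_{R_0}}V\phi^2\dv>0$. Thus $\lambda=0$.

Finally, $\kappa_n=p(p-1)$ for $p=\frac{2n-3}{n-1}$. Under the stated Ricci bound, volume comparison therefore gives $\Vol(B_R)\leq CR^{2n-2}$ for $R\geq1$, and (\ref{vol}) holds.

\medskip

(ii) Write ${\rm d}v_g=J(r,\xi)\dd r\dd\xi$ in polar coordinates around $o$. We first show that, on any Cartan-Hadamard manifold, $\lambda>0$ as soon as
\begin{equation}\label{rays}
\sup_{\xi\in\mathbb S^{n-1}}\ \sup_{R>1}\ \int_1^R\frac{J(s,\xi)}{s^{2n}}\dd s\int_R^\infty\frac{s^{2n-4}}{J(s,\xi)}\dd s<\infty.
\end{equation}
Indeed, applying (\ref{muck}) on each ray and using (\ref{phi}), we obtain
$$\int_{\{r\geq1\}}r^{-2n}v^2\dv\leq C\int_M\phi^2|\nabla_gv|^2\dv,\quad\forall v\in\Lip(M).$$
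By (\ref{WV}) and (\ref{phi}), $V\phi^2\leq Cr^{-2n}$ for $r\geq R_0$. So the left-hand side controls $\int_{\{r\geq R_0\}}V\phi^2v^2\dv$. It also controls $\int_\Omega v^2\dv$ for $\Omega=\{R_0<r<2R_0\}$. Lemma \ref{local} with $R=2R_0$ now yields $\lambda>0$.

It remains to verify (\ref{rays}). Write $\kappa=p(p-1)$ with $p>\frac{2n-3}{n-1}$, and choose $\beta\in(2n-3,2n-1)$ with $\beta<(n-1)p$. By Laplace comparison, $\partial_r\log J=\Delta_gr$ is positive, and it is at least $\beta/r$ outside a compact set. Therefore $J(s,\xi)\leq C(s/t)^\beta J(t,\xi)$ for $1\leq s\leq t$, uniformly in $\xi$. The two integrals in (\ref{rays}) are then bounded by $CJ(R,\xi)R^{-\beta}$ and $CR^{2n-3}/J(R,\xi)$, respectively. Their product is bounded because $\beta>2n-3$.

\medskip

(iii) Here $J=h^{n-1}$. If (\ref{model}) fails, then (\ref{rays}) holds and $\lambda>0$.

Conversely, assume (\ref{model}). The function $d_1-d_2$ extends continuously to the compactification of $M$ by its sphere at infinity, the boundary values being given by Busemann functions; see \cite[Theorem II.8.13]{BH}. It equals $d_{12}$ on the ray that prolongs the segment $[x_1,x_2]$ beyond $x_2$, and hence at the endpoint of this ray. So there are $R_1\geq R_0$ and a non-empty open set $\mathcal O\subset\mathbb S^{n-1}$ such that $d_1-d_2\geq d_{12}/2$ for $r\geq R_1$ and $\xi\in\mathcal O$. On this region, $V\geq(d_1^{-1}-d_2^{-1})^2\geq cr^{-4}$. Since also $\int_{B_{R_1}}V\phi^2\dv>0$, we obtain
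$$\int_{B_R}V\phi^2\dv\geq c\int_1^Rs^{-2n}h(s)^{n-1}\dd s,\quad\forall R\geq R_1.$$

For $R'>R\geq R_1$, put $I(t)=\int_t^{R'}s^{2n-4}h(s)^{1-n}\dd s$. Let $v=1$ on $B_R$, $v=I(r)/I(R)$ on $B_{R'}\setminus B_R$, and $v=0$ elsewhere. By (\ref{phi}), $\int_M\phi^2|\nabla_gv|^2\dv\leq C/I(R)$. Inserting $v$ in (\ref{lambda}) and letting $R'\to\infty$, we get
$$\lambda\leq C\left(\int_1^R\frac{h(s)^{n-1}}{s^{2n}}\dd s\int_R^\infty\frac{s^{2n-4}}{h(s)^{n-1}}\dd s\right)^{-1},\quad\forall R\geq R_1.$$
The supremum in (\ref{model}) remains infinite when restricted to $R\geq R_1$. Hence $\lambda=0$.

\medskip

(iv) After rescaling we may assume $k=1$. Put $L=6mn$ and
$$c_0=\frac{2m\theta^2}{L}=\frac{\theta^2}{3n},\qquad\eta(s)=c_0\left(1-\frac s2\right)_+,\qquad Z=\sum_{i=1}^m\left(\frac{\theta}{d_i}+\eta(d_i)\right)\nabla_gd_i.$$
Write $\eta_i=\eta(d_i)$, $\eta_i'=\eta'(d_i)$ and $P=\sum_{i<j}(d_id_j)^{-1}$. The functions $\eta_i$ have disjoint supports. Therefore
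\begin{align*}
{\rm div}\,Z&\geq\sum_i\left(\frac{2\theta^2+\theta D_i}{d_i^2}+\eta_i'+(2\theta+1)\frac{\eta_i}{d_i}\right),\\
|Z|^2&\leq\sum_i\Bigg(\frac{\theta^2}{d_i^2}+2\theta\frac{\eta_i}{d_i}+\eta_i^2+2\theta\eta_i\sum_{j\neq i}\frac1{d_j}\Bigg)+2\theta^2P.
\end{align*}
Moreover, $V\leq(m-1)\sum_id_i^{-2}+2P$. Since $d_i+d_j\geq L$, we also have $P\leq\frac{m-1}{L}\sum_id_i^{-1}$. As $\theta-a\geq\theta/3$, these estimates give
$${\rm div}\,Z-|Z|^2-\frac{\theta^2}{m-1}V-a\sum_i\frac{D_i}{d_i^2}\geq\sum_iA_i,$$
where
$$A_i=\frac{\theta D_i}{3d_i^2}+\eta_i'+\frac{\eta_i-c_0}{d_i}-\eta_i^2-2\theta\eta_i\sum_{j\neq i}\frac1{d_j}.$$

We show that $A_i\geq0$, using (\ref{H}) and $n-1\geq2\theta$. If $d_i>2$, then $H_1(d_i)\geq\frac1{2d_i}$, so $A_i\geq(\theta^2/3-c_0)/d_i\geq0$. If $d_i<2$, then $H_1(d_i)\geq H_1(2)\geq\frac14$, and $d_j\geq L/2$ for $j\neq i$. In this case
$$A_i\geq\frac{\theta^2}{6}-c_0-c_0^2-\frac{4m\theta c_0}{L}=\theta^2\left(\frac16-\frac1{3n}-\frac{n^2-4}{36n^2}\right)>0.$$
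By (\ref{field}), $\mu(M,S)\geq\frac{\theta^2}{m-1}$. Equality follows from (\ref{range}). \hfill$\square$

\begin{remark}\rm
No lower bound on the volume growth can replace the curvature assumption in (ii). Let $t_1=10$ and $t_{l+1}=t_l^4$. Take a smooth convex $h$ with $h(s)=s$ near $0$ and with constant slope $s_l$ on $[t_l,t_{l+1}-1]$. Then $s_ls/2\leq h(s)\leq s_ls$ on $[2t_l,t_{l+1}-1]$. The product in (\ref{model}) at $R=3t_l$ is therefore at least $ct_l^{-n}t_{l+1}^{n-2}=ct_l^{3n-8}\to\infty$. So the constant is optimal, however fast the slopes $s_l$ increase.
\end{remark}

If the curvature term is dropped from (\ref{FFK}), optimality characterizes the Euclidean space.

\begin{corollary}
Let $(M,g)$ be a Cartan-Hadamard manifold and $n,m\geq3$. The constant in
$$\int_M|\nabla_gu|^2\dv\geq\frac{(n-2)^2}{m^2}\int_MVu^2\dv,\quad\forall u\in C_0^\infty(M),$$
is optimal if and only if $(M,g)$ is isometric to $\R^n$.
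\end{corollary}

\begin{proof}
On $\R^n$ we have $\mathcal K=0$, and Theorem \ref{th1}(i) applies. Suppose that $M$ is not isometric to $\R^n$. Recall that ${\rm Hess}(d_1^2/2)\geq g$. If $D_1\equiv0$, equality would hold everywhere and $\exp_{x_1}$ would be an isometry. Hence $D_1\phi^2/d_1^2\geq c$ on some bounded non-empty open set $\Omega$.

For $u\in C_0^\infty(M\setminus S)$, let $Q(u)=\int_M(|\nabla_gu|^2-a^2Vu^2)\dv$. By (\ref{gs}) and Lemma \ref{local}, $\int_{B_R}Vu^2\dv\leq C_RQ(u)$ for every large $R$. The bound $V\leq Cr^{-4}$ and the unipolar inequality $\theta^2\int_Mr^{-2}u^2\dv\leq\int_M|\nabla_gu|^2\dv$ of \cite{Car} give
$$\int_{M\setminus B_R}Vu^2\dv\leq\frac{C}{R^2}\left(Q(u)+a^2\int_MVu^2\dv\right),$$
with $C$ independent of $R$. Adding the two estimates for large $R$, we conclude that $Q(u)\geq c\int_MVu^2\dv$.
\end{proof}

\section{The distance potential: proof of Theorems \ref{th2} and \ref{th3}}\label{distance}

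\subsection{A supersolution on Cartan-Hadamard manifolds}

In $\R^n$, the classical Feynman-Schwinger parametrization writes $\phi$ as a superposition of Aubin-Talenti functions $(|x-p|^2+\sigma)^{-\theta}$, with centers $p$ in the convex hull of the poles. We transplant these functions to $M$ one by one. The resulting superposition differs from $\phi$ in general, and it is the supersolution we need.

\medskip

{\it Proof of Theorem \ref{th2}.} (i) Let $x_i=\iota(y_i)$, where $\iota$ is a distance-preserving map from a convex Euclidean set into $M$. For $t\in[0,\infty)^m\setminus\{0\}$, put $T=\sum_it_i$ and
$$\bar y_t=\frac1T\sum_it_iy_i,\qquad p_t=\iota(\bar y_t),\qquad\sigma_t=\sum_it_i|y_i-\bar y_t|^2=\frac1T\sum_{i<j}t_it_jd_{ij}^2.$$
The function
$$F_t(x)=T\,d_g(x,p_t)^2+\sigma_t$$
is homogeneous of degree one in $t$.

Let $e_1,\dots,e_m$ be the standard basis of $\R^m$, and let $s>0$. The point $p_{t+se_i}$ lies on the geodesic from $p_t$ to $x_i$, at the fraction $\frac{s}{T+s}$ of its length. Also, $\sigma_{t+se_i}=\sigma_t+\frac{Ts}{T+s}d_g(p_t,x_i)^2$. Multiplying the corresponding inequality (\ref{cat}) by $T+s$, we obtain the key estimate
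\begin{equation}\label{key}
F_{t+se_i}\leq F_t+s\,d_i^2\quad{\rm on}\ M.
\end{equation}

Let $\alpha=a/2$ and ${\rm d}\nu=\prod_it_i^{\alpha-1}\dd t$ on $(0,\infty)^m$. Write $t=T\tau$, with $\tau$ in the unit simplex. Since $m\alpha=\theta$, we have ${\rm d}\nu=T^{\theta-1}\dd T\dd\nu_1(\tau)$ for a finite measure $\nu_1$. Define
$$\psi=\int e^{-F_t}\dd\nu(t)=\Gamma(\theta)\int F_\tau^{-\theta}\dd\nu_1(\tau).$$
On the closed simplex, $\sigma_\tau$ vanishes only at the vertices, where $F_{e_i}=d_i^2$. So $F_\tau(x)$ is bounded away from zero, uniformly in $\tau$ and locally uniformly in $x\notin S$. Hence $\psi$ is smooth and positive on $M\setminus S$, and we may differentiate under the integral sign.

We have $\Delta_gF_\tau\geq2n=4(\theta+1)$ and $|\nabla_gF_\tau|^2=4(F_\tau-\sigma_\tau)$. It follows that
$$-\Delta_gF_\tau^{-\theta}\geq4\theta(\theta+1)\sigma_\tau F_\tau^{-\theta-2}.$$
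Integrating in $\tau$, we find
\begin{equation}\label{lap}
-\Delta_g\psi\geq4\Gamma(\theta+2)\int\sigma_\tau F_\tau^{-\theta-2}\dd\nu_1(\tau)=4\sum_{i<j}d_{ij}^2\int t_it_je^{-F_t}\dd\nu(t).
\end{equation}

On the other hand, for $i\neq j$, two applications of (\ref{key}) give
$$\frac{e^{-F_t}}{d_i^2d_j^2}=\int_0^\infty\!\!\int_0^\infty e^{-F_t-sd_i^2-s'd_j^2}\dd s\dd s'\leq\int_0^\infty\!\!\int_0^\infty e^{-F_{t+se_i+s'e_j}}\dd s\dd s'.$$
Integrate this against $\nu$ and take $t+se_i+s'e_j$ as the new variable. By Tonelli's theorem and $\int_0^{t_i}z^{\alpha-1}\dd z=t_i^\alpha/\alpha$,
\begin{equation}\label{moment}
\frac{\psi}{d_i^2d_j^2}\leq\frac1{\alpha^2}\int t_it_je^{-F_t}\dd\nu(t).
\end{equation}
Relations (\ref{lap}) and (\ref{moment}) show that $-\Delta_g\psi\geq4\alpha^2W\psi=a^2W\psi$ on $M\setminus S$. Now (\ref{field}) with $Z=-\nabla_g\log\psi$ yields (\ref{dist}).

For $m=2$ this is (\ref{bipolar}). In that case $W=(1+o(1))d_1^{-2}$ near $x_1$, so the functions $u_\eps$ from the proof of (\ref{range}) show that the constant is optimal.

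\medskip

(ii) The series in (\ref{H}) shows that $H_{\sqrt2k}\leq2H_k$. Applying (\ref{ZS}) to $(i,j)$ and to $(j,i)$ and averaging, we get $\delta_{ij}\leq d_i^2d_j^2(H_k(d_i)+H_k(d_j))$. Since $a(m-1)\leq n-1$, relations (\ref{WV}) and (\ref{H}) give
$$a^2(W-V)\leq a^2(m-1)\sum_iH_k(d_i)\leq a\sum_i\frac{D_i}{d_i^2}.$$
Thus (\ref{dist}) follows from (\ref{gs}). \hfill$\square$

\subsection{Counterexamples from cones}

For $\Theta>2\pi$, let $Y_\Theta$ be the product of $\R^{n-2}$ with the flat two-dimensional cone of total angle $\Theta$. In the coordinates $(\rho,\vartheta,z)\in[0,\infty)\times(\R/\Theta\mathbb Z)\times\R^{n-2}$, its metric is ${\rm d}\rho^2+\rho^2{\rm d}\vartheta^2+|{\rm d}z|^2$. The squared distance between two points is
\begin{equation}\label{cone}
\rho^2+\rho'^2-2\rho\rho'\cos\left(\min\{|\vartheta-\vartheta'|,\pi\}\right)+|z-z'|^2,
\end{equation}
where $|\vartheta-\vartheta'|$ is the distance in $\R/\Theta\mathbb Z$.

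\begin{lemma}\label{smooth}
For any $m$ poles in $Y_\Theta$ and every compactly supported $u\in H^1(Y_\Theta)$,
$$\int_{Y_\Theta}|\nabla u|^2\geq C(n,m)\int_{Y_\Theta}Wu^2.$$
\end{lemma}

\begin{proof}
Let $q=\Theta/2\pi$ and $\vartheta=q\omega$, so that $(\rho,\omega,z)$ are cylindrical coordinates on $\R^n$. Choose a smooth convex $h$ with $h(\rho)=\rho$ near $0$ and $h'=q$ for large $\rho$. Put $h_\eps(\rho)=\eps h(\rho/\eps)$. Then $g_\eps={\rm d}\rho^2+h_\eps^2{\rm d}\omega^2+|{\rm d}z|^2$ is a smooth Cartan-Hadamard metric on $\R^n$.

We have $\rho\leq h_\eps\leq q\rho$, and $h_\eps/\rho\to q$ uniformly on $\{\rho\geq\delta\}$ for each $\delta>0$. So all these metrics are uniformly equivalent, and the Dirichlet integrals of $u$ converge to the one on $Y_\Theta$.

The distances converge as well. It suffices to check this in the planar factor, where clearly $d_{g_\eps}\leq d_{Y_\Theta}$. In a $g_\eps$-geodesic, replace the part between its first and last visits to $\{\rho\leq\delta\}$ by two radial segments. This gives $d_{Y_\Theta}\leq(1+o(1))d_{g_\eps}+2\delta$ for each $\delta>0$. The claim now follows from the definition of $C(n,m)$ and Fatou's lemma.
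\end{proof}

{\it Proof of Theorem \ref{th3}.} Averaging (\ref{bipolar}) over the $\binom m2$ pairs of poles gives the lower bound in (\ref{universal}). The rest of the proof has three steps.

\medskip

{\it Step 1: $C(n,m)<a^2$ if $n\geq5$ and $m\geq\frac{4(n-2)}{n-4}$.} The assumption is equivalent to $2a(m-2)\geq n$. Take $\Theta=\frac{5\pi}2$ and
$$x_0=(1,0,0),\qquad x_1=(1,\tfrac{5\pi}6,0),\qquad x_2=(1,-\tfrac{5\pi}6,0).$$
Let $B$ be the open ball of radius $\frac12$ around $x_0$; on it $|\vartheta|<\frac\pi6$. Place the poles $x_3,\dots,x_m$ in $B$.

Map the sector $\{|\vartheta|<\pi\}$ into $\R^n$ by $(\rho,\vartheta,z)\mapsto(\rho\cos\vartheta,\rho\sin\vartheta,z)$. By (\ref{cone}), this map preserves all distances between points of $B\cup\{x_1,x_2\}$ except $d_{12}$. The angular distance between $x_1$ and $x_2$ is $\frac{5\pi}6$, so $d_{12}^2=2+\sqrt3$, whereas their images are at distance $1$. Hence, on $B$, the potential $W$ exceeds the Euclidean potential of the image poles by $(1+\sqrt3)d_1^{-2}d_2^{-2}$.

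Fix $\chi\in C_0^\infty(B)$ equal to $1$ near $x_0$, and let $u=\chi\phi$. The Euclidean case of (\ref{gs}) gives
$$\int_{Y_\Theta}\left(|\nabla u|^2-a^2Wu^2\right)=\int_B\phi^2|\nabla\chi|^2-a^2(1+\sqrt3)\int_B\frac{\chi^2\phi^2}{d_1^2d_2^2}.$$
Let $x_3,\dots,x_m$ tend to $x_0$, keeping them distinct. The first integral on the right stays bounded. The second tends to infinity by Fatou's lemma, since $|x-x_0|^{-2a(m-2)}$ is not integrable near $x_0$. So the left-hand side becomes negative, and Lemma \ref{smooth} gives $C(n,m)<a^2$.

\medskip

{\it Step 2: the upper bound in {\rm (\ref{universal})}.} Take $\Theta=m\pi$ and $x_i=(1,(i-1)\pi,0)$, so that $d_{ij}=2$ for all $i\neq j$. Put
$$N=1+\rho^2+|z|^2,\qquad\zeta=\frac{2\rho}{N}\in[0,1],\qquad U=N^{-\theta}.$$
Lemma \ref{smooth} applies to $(U-s)_+$ for $s>0$, and hence to $U$ by monotone convergence. By symmetry it suffices to integrate over the sector $0<\vartheta<\pi$, which is a Euclidean half-space. There (\ref{cone}) gives
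$$d_1^2=N(1-\zeta\cos\vartheta),\qquad d_2^2=N(1+\zeta\cos\vartheta),\qquad d_i^2=N(1+\zeta)\quad(i\geq3).$$
Consequently,
\begin{equation}\label{WU}
WU^2=\frac{4}{N^n}\left[\frac{1}{1-\zeta^2\cos^2\vartheta}\left(1+\frac{2(m-2)}{1+\zeta}\right)+\binom{m-2}2\frac1{(1+\zeta)^2}\right].
\end{equation}
Since $-\Delta U=n(n-2)N^{-2}U$ in $\R^n$, we also have $\int|\nabla U|^2=n(n-2)\int N^{-n}$.

Let $\mathbb E$ denote the average with respect to the weight $N^{-n}$. Under stereographic projection this weight becomes the uniform measure on $\mathbb S^n$, and $\zeta$ becomes the norm of the first two coordinates. Thus $\vartheta$ is uniformly distributed and independent of $\zeta$, the density of $\zeta$ is $(n-1)\zeta(1-\zeta^2)^{(n-3)/2}$, and $\mathbb E\zeta^2=\frac2{n+1}$. By Jensen's inequality,
\begin{equation}\label{jensen}
\mathbb E\frac{1}{(1+\zeta)^2}\geq\left(1+\sqrt{\frac2{n+1}}\right)^{-2}.
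\end{equation}
Since $d_i^2\leq N(1+\zeta)$ for every $i$, we have $WU^2\geq2m(m-1)N^{-n}(1+\zeta)^{-2}$. Lemma \ref{smooth} and (\ref{jensen}) now give the upper bound in (\ref{universal}).

\medskip

{\it Step 3: $C(n,m)<a^2$ if $n\geq12$.} Here $\frac{4(n-2)}{n-4}\leq5$, so Step 1 covers $m\geq5$. For $m\in\{3,4\}$ we use the configuration of Step 2. The mean of $(1-\zeta^2\cos^2\vartheta)^{-1}$ over $\vartheta$ is $(1-\zeta^2)^{-1/2}$. Hence (\ref{WU}) gives
$$\mathcal R:=\frac{a^2\int WU^2}{\int|\nabla U|^2}=\frac4{m^2}\left[\frac{n-1}{n}\big(1+2(m-2)I_n\big)+\frac{n-2}{n}\binom{m-2}2\,\mathbb E\frac{1}{(1+\zeta)^2}\right],$$
where, after an integration by parts,
$$I_n=\int_0^1\frac{(n-2)\zeta(1-\zeta^2)^{(n-4)/2}}{1+\zeta}\dd\zeta=1-\int_0^1\frac{(1-\zeta^2)^{(n-2)/2}}{(1+\zeta)^2}\dd\zeta.$$
Thus $I_n$ increases with $n$, and $I_{12}=1-\int_0^1(1-\zeta)^5(1+\zeta)^3\dd\zeta=\frac{187}{252}$. For $n\geq12$, the right-hand side of (\ref{jensen}) exceeds $\frac12$. Therefore
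$$\mathcal R\geq\frac49\cdot\frac{11}{12}\cdot\frac{313}{126}=\frac{3443}{3402}\quad{\rm if}\ m=3,\qquad\mathcal R\geq\frac14\left(\frac{11}{12}\cdot\frac{250}{63}+\frac5{12}\right)=\frac{3065}{3024}\quad{\rm if}\ m=4.$$
In both cases $\mathcal R>1$, and Lemma \ref{smooth} gives $C(n,m)\leq a^2/\mathcal R<a^2$. \hfill$\square$

\section{Concluding remarks}\label{final}

The following problems are not resolved here.
\begin{itemize}
\item[(a)] We do not know whether (\ref{dist}) holds on all Cartan-Hadamard manifolds when $n\in\{3,4\}$ and $m\geq3$, or for the finitely many pairs with $5\leq n\leq11$ and $3\leq m<\frac{4(n-2)}{n-4}$. The clustering argument of Step 1 requires $n>4$. We do not claim that the bound $n\geq12$ is the best possible.
\item[(b)] When (\ref{dist}) fails, (\ref{universal}) determines $C(n,m)$ only up to a factor $1+O(n^{-1/2})$. Its exact value is open.
\item[(c)] On the hyperbolic space, Theorem \ref{th1} shows that $\mu(M,S)>\frac{(n-2)^2}{m^2}$ for every set of $m\geq3$ poles, and it computes $\mu(M,S)$ when the poles are far apart. It would be interesting to find the smallest separation which guarantees the value $\frac{(n-2)^2}{4(m-1)}$.
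\end{itemize}

\end{document}
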